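\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\ua}{\underline{\alpha}}
\newcommand{\fourtop}{L^2, LK, c_1(S)^2, c_2(S)}
\newcommand{\Gott}{G\"{o}ttsche}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{coro}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
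\numberwithin{equation}{section}

\title{Universal polynomials for singular curves by d\'evissage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a sufficiently ample line bundle on a smooth complex projective surface $S$. Li and Tzeng proved that the curves in $|L|$ with given isolated analytic or topological singularities are counted by a universal polynomial in the Chern numbers of $(S,L)$. We give a short proof of their theorem, with the same ampleness bound. The count is a combination of Euler characteristics of locally defined coherent sheaves on a power of $S$, and an induction along the diagonals reduces these to Riemann--Roch on $S$. We also recover the product formula for the generating series.
\end{abstract}
\maketitle

\section{Introduction}

How many curves in a linear system on a surface have prescribed singularities? \Gott\ \cite{Gott} predicted that for nodal curves in a sufficiently ample system $|L|$ on a surface $S$, the answer is a universal polynomial in $L^2$, $LK$, $c_1(S)^2$ and $c_2(S)$, where $K$ is the canonical bundle. Algebraic proofs were found by Tzeng \cite{Tz} and by Kool, Shende and Thomas \cite{KST}; see \cite{BD} for a recent account and further references. Li and Tzeng \cite{LT}, and independently Rennemo \cite{Re}, then treated arbitrary isolated singularities.

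The purpose of this paper is to give a simpler proof of the general result. Let $\ua=(\alpha_1,\ldots,\alpha_l)$ be a collection of isolated singularity types, each of them analytic or topological. A curve is \emph{of type $\ua$} if it has exactly $l$ singular points and these can be numbered so that the $i$-th has type $\alpha_i$. The integers $N(\ua)$ and $\codim(\ua)$ below are those of \cite{LT}, and are recalled in Section \ref{sec:2}.

\begin{theo}[Li--Tzeng]\label{thm:main}
There is a polynomial $T_{\ua}$ of degree $l$ in four variables, depending only on $\ua$, such that whenever $L$ is an $(N(\ua)+2)$-very ample line bundle on a smooth complex projective surface $S$, the number of curves of type $\ua$ in a general linear subsystem of $|L|$ of dimension $\codim(\ua)$ is $T_{\ua}(\fourtop)$.
\end{theo}

Both earlier proofs write the count as an integral over a singular subvariety of a Hilbert scheme of points, and the difficulty is to show that the integral is universal. Li and Tzeng use the Li--Wu degeneration of Hilbert schemes and the computation of the algebraic cobordism group of surfaces with line bundles. Rennemo, following J.~Li \cite{Li}, orders the points, compares approximating spaces indexed by set partitions, constructs a relative cohomology class near the small diagonal, and transports it topologically to the tangent bundle and then to a Grassmannian. His theorem covers many other integrals, in all dimensions. A further route is the theory of multisingularities of Kazarian \cite{Kaz}, which Ohmoto \cite{Oh} has developed algebraically using cohomology operations on algebraic cobordism.

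We work with coherent sheaves in place of cohomology classes. The advantage is that the correction terms along the diagonals need not be constructed: they are the kernel and cokernel of a homomorphism, and the homomorphism is supplied by Hartogs' theorem. For curves with one node and one cusp, the proof runs as follows.

\begin{enumerate}
\item Truncating the curve at its two singular points gives a subscheme of length $5+7$. These subschemes and their limits form a variety $Y\subset S^2\times S^{[12]}$ of dimension $9$.
\item The curves in a general $\PP^3\subset |L|$ with a node and a cusp are the zeros of a section of $L^{[12]}\boxtimes\cO(1)$ on $Y\times\PP^3$. By the Koszul complex, their number is a fixed combination of Euler characteristics of vector bundles on $Y$.
\item The higher direct images of these bundles on $S^2$ are \emph{natural}, that is, compatible with local isomorphisms of $(S,L)$.
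\item Off the diagonal, a natural sheaf of positive rank maps onto an external product of tensor bundles. The map extends over the diagonal, which has codimension two. Its kernel and cokernel are natural of smaller rank. A natural sheaf of rank zero is filtered by natural sheaves on the diagonal. By induction only tensor bundles remain, and Riemann--Roch on $S$ applies to them.
\end{enumerate}

The subschemes in step (1), and the dimension count which excludes unwanted curves, are taken from \cite{LT}; for nodes they go back to \cite{Gott} and \cite{HP}. We include the proofs. The weight argument in step (4) is classical in the theory of natural vector bundles \cite{Te}, \cite{KMS}, and the induction is an instance of Grothendieck's d\'evissage. Passing from the Hilbert scheme to a power of $S$ is central to \cite{EGL}, \cite{Li} and \cite{Re}, and Scala \cite{Sc} has used filtrations along diagonals to study particular tautological sheaves. Our contribution is the general statement on natural sheaves (Theorem \ref{thm:chi}) and its use for counting curves. We assume no earlier universality theorem.

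Section \ref{sec:2} expresses the count through Euler characteristics, and Section \ref{sec:3} proves Theorem \ref{thm:main}. Section \ref{sec:4} derives the product formula for the generating series. Surfaces are smooth and are allowed to be disconnected.

\section{The construction of $e_{\ua}(S,L)$}\label{sec:2}

This section defines a combination $e_{\ua}(S,L)$ of Euler characteristics and shows that it counts curves of type $\ua$. We begin with standard facts on plane curve singularities, for which we refer to \cite{GLS}.

Let $R=\CC\{x,y\}$, with maximal ideal $\fm$. For a reduced germ $f\in\fm^2$, put $J(f)=\langle f_x,f_y\rangle$. The Milnor and Tjurina numbers $\mu$ and $\tau$ are the colengths of $J(f)$ and $\langle f\rangle+J(f)$. Two germs are \emph{analytically equivalent} if they differ by an automorphism of $R$ and a unit factor, and \emph{topologically equivalent} if a local homeomorphism of $(\CC^2,0)$ carries one zero set to the other. A \emph{type} $\alpha$ is an equivalence class of reduced germs in $\fm^2$ for one of these relations. The multiplicity and $\mu$ are constant on $\alpha$.

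For an analytic type, $\codim(\alpha)=\tau$. For a topological type, $\codim(\alpha)$ is the codimension of the equisingular stratum in the base of the miniversal deformation of any $f\in\alpha$. This stratum consists of the nearby curves which have a singular point of type $\alpha$ (\cite{Wa}, \cite[Chapter II, \S2]{GLS}).

\begin{defn}
A germ $f$ is \emph{$k$-determined} if every element of $f+\fm^{k+1}$ is analytically equivalent to $f$. This always holds for $k=\mu+1$ \cite[Corollary I.2.24]{GLS}. Let $k(\alpha)$ be the least $k$ for which it holds for all $f\in\alpha$. For $f\in\alpha$ put
$$I_f=\langle f\rangle+\fm^{k(\alpha)+1},\qquad I'_f=\fm I_f+\fm^{k(\alpha)+1},\qquad N(\alpha)=\dim R/I_f.$$
\end{defn}

The number $N(\alpha)$ depends only on $k(\alpha)$ and the multiplicity. Since $f$ is not equivalent to $0$, it does not lie in $\fm^{k(\alpha)+1}$, so $I'_f$ has codimension one in $I_f$. The elements of $I_f\setminus I'_f$ are the germs $uf+h$ with $u$ a unit and $h\in\fm^{k(\alpha)+1}$. Consequently,
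\begin{equation}\label{eq:generators}
I_f\setminus I'_f=\{g\in\alpha : I_g=I_f\},
\end{equation}
and all of these germs are analytically equivalent to $f$.

\begin{eg}
The triple $(k(\alpha),N(\alpha),\codim(\alpha))$ is $(2,5,1)$ for a node and $(3,7,2)$ for a cusp.
\end{eg}

The next lemma is the usual interpretation of $\codim(\alpha)$ as a number of conditions.

\begin{lemm}\label{lem:jets}
For $k\geq k(\alpha)$, the image $\Omega_\alpha$ of $\alpha$ in $R/\fm^{k+1}$ is constructible, of codimension $\codim(\alpha)+2$.
\end{lemm}
\begin{proof}
Raising $k$ multiplies $\Omega_\alpha$ by a vector space, so we may assume $k\geq\mu$. Then $\fm^{k+1}\subset\fm J(f)$ for all $f\in\alpha$. We identify jets with polynomials of degree at most $k$.

If $\alpha$ is analytic, $\Omega_\alpha$ is an orbit of an algebraic group, with tangent space $(\langle f\rangle+\fm J(f))/\fm^{k+1}$ at $f$. The germs $f_x,f_y$ are linearly independent modulo $\langle f\rangle+\fm J(f)$. Otherwise a vector field not vanishing at $0$ would preserve $\langle f\rangle$, and its flow would move the isolated singular point. So the codimension is $\tau+2$.

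Let $\alpha$ be topological. The polynomials in $\fm^2$ with Milnor number $\mu$ form a locally closed set. A $\mu$-constant family of plane curve germs has constant topological type \cite{LR}, so $\Omega_\alpha$ is a union of connected components of this set. The polynomials near $f\in\Omega_\alpha$ form a versal deformation of $f$, which is induced from the miniversal one by a submersion. Hence those with a singular point of type $\alpha$ near $0$ form a locus of codimension $\codim(\alpha)$. This point is unique, since it accounts for the whole Milnor number. Translating it to the origin identifies the locus with a neighborhood of $(f,0)$ in $\Omega_\alpha\times\CC^2$.
\end{proof}

Fix $\ua=(\alpha_1,\ldots,\alpha_l)$ with $l\geq1$, and write
$$N=N(\ua)=\sum_i N(\alpha_i),\qquad c=\codim(\ua)=\sum_i\codim(\alpha_i).$$
For a projective surface $S$, let $S^{[N]}$ be its Hilbert scheme of $N$ points. Let $Y^0\subset S^l\times S^{[N]}$ be the set of $(x_1,\ldots,x_l,\xi)$ such that the $x_i$ are distinct, $\xi$ is supported on them, and the ideal of $\xi$ at $x_i$ is, in local coordinates, $I_{f_i}$ for some $f_i\in\alpha_i$. The condition is independent of the choice of holomorphic coordinates.

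The types $\alpha_i$ may coincide or overlap, so the singular points of a curve may have several admissible numberings. For $1\leq p\leq l!$, let $Y^0_p\subset Y^0$ be the subset on which exactly $p$ permutations $\sigma$ satisfy $f_{\sigma(i)}\in\alpha_i$ for all $i$. This makes sense because $I_{f_i}$ determines $f_i$ up to analytic equivalence.

\begin{lemm}\label{lem:dim}
The sets $Y^0_p$ are constructible, and $\dim Y^0=N-c$. The dimension remains $N-c$ if each $x_i$ is confined to a chosen connected component of $S$.
\end{lemm}
\begin{proof}
For one type $\alpha$ and $k=k(\alpha)$, the map $f\mapsto I_f/\fm^{k+1}$ from $\Omega_\alpha$ to a Grassmannian is algebraic. By \eqref{eq:generators} its fibers have dimension $\dim R/\fm^{k+1}-N(\alpha)$. By Lemma \ref{lem:jets} its image is constructible of dimension $N(\alpha)-\codim(\alpha)-2$, and the ideals $I_f$ for which $f$ also belongs to a second given type form a constructible subset. Using \'etale coordinates on a Zariski open cover of $S$, we now let each $x_i$ vary, which adds $2$ to the dimension, and sum over $i$.
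\end{proof}

Let $Y_p$ be the closure of $Y^0_p$, with its reduced structure, and let $\pi:Y_p\to S^l$ be the projection. By continuity of the Hilbert--Chow map, $\xi$ is supported in $\{x_1,\ldots,x_l\}$ at every point of $Y_p$. For a line bundle $L$ on $S$, let $E$ be the pullback to $Y_p$ of the tautological bundle $L^{[N]}$. It has rank $N$ and fibers $H^0(L|_\xi)$.

\begin{defn}
We set $e_{\ua}(S,L)=\sum_p e_p(S,L)/p$, where
\begin{equation}\label{eq:e}
e_p(S,L)=\sum_{j=0}^N(-1)^j\,\chi(\PP^c,\cO(-j))\,\chi(Y_p,\Lambda^jE^\vee).
\end{equation}
\end{defn}

Recall that $L$ is \emph{$m$-very ample} if $H^0(L)\to H^0(L|_\xi)$ is onto for every finite subscheme $\xi$ of length at most $m+1$.

\begin{prop}\label{prop:count}
If $L$ is $(N+2)$-very ample, the number of curves of type $\ua$ in a general $V\cong\PP^c\subset|L|$ is $e_{\ua}(S,L)$. If $S$ has $r$ connected components, this number is at least $r^l/l!$.
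\end{prop}
\begin{proof}
Restricting sections of $L$ to $\xi$ defines a section of $E\boxtimes\cO(1)$ on $Y_p\times|L|$. Its zero scheme $\Sigma_p=\{(x,\xi,C):\xi\subset C\}$ is a projective bundle over $Y_p$ with fibers of dimension $\dim|L|-N$. Call a point of $\Sigma_p$ \emph{good} if
\begin{enumerate}
\item $(x,\xi)\in Y^0_p$;
\item for each $i$, the local equation of $C$ at $x_i$ is not in $I'_{f_i}$;
\item $C$ has no singular point other than the $x_i$.
\end{enumerate}
By \eqref{eq:generators}, at a good point $C$ has type $\alpha_i$ at $x_i$, and $\xi$ is determined by $C$ and $x$. Conversely, a curve of type $\ua$ with exactly $p$ admissible numberings gives one good point of $\Sigma_p$ for each of them.

The points which are not good form a constructible set of dimension less than $\dim|L|-c$. For (1), this holds because $\dim(Y_p\setminus Y^0_p)<N-c$. Now fix $(x,\xi)\in Y^0_p$. Failure of (2) at $x_i$ means that $C$ contains a fixed subscheme of length $N+1$. Failure of (3) means that $C$ contains the subscheme $\xi\sqcup\operatorname{Spec}(\cO_{S,z}/\fm_z^2)$, of length $N+3$, for some point $z$ of the surface. These subschemes impose independent conditions on $|L|$, so both failures occur in codimension at least one in the fiber of $\Sigma_p$.

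Let $Z_p$ be the zero scheme of our section on $Y_p\times V$, that is, the preimage of $V$ in $\Sigma_p$. For general $V$, the dimension count shows that all points of $Z_p$ are good, and that they lie over the open set where $Y_p$ is smooth of dimension $N-c$. By Bertini's theorem $Z_p$ is finite and reduced. Thus, at each point of $Z_p$, the $N$ components of the section are local coordinates on $Y_p\times V$. The Koszul complex, with terms $\Lambda^jE^\vee\boxtimes\cO(-j)$, is therefore a resolution of $\cO_{Z_p}$ near $Z_p$. It is exact elsewhere because the section does not vanish, whatever the singularities of $Y_p$. Taking Euler characteristics gives $\#Z_p=e_p(S,L)$. Dividing by $p$ and summing proves the first assertion.

Finally, confine each $x_i$ to a chosen component of $S$. By Lemma \ref{lem:dim} and the count above, the good points with this property form a constructible set of dimension $\dim|L|-c$ for some $p$. This set maps to $|L|$ with finite fibers, so its image meets a general $V$. There are $r^l$ choices of components, so $\sum_p\#Z_p\geq r^l$.
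\end{proof}

\section{Main results}\label{sec:3}

In this section we show that every natural sheaf on $S^l$ has a universal Euler characteristic, and deduce Theorem \ref{thm:main}. We use the classical topology and coherent analytic sheaves. By GAGA, this changes neither cohomology on projective varieties nor direct images under projective morphisms.

An \emph{open pair} $(S,L)$ is the restriction of a given projective surface with a line bundle to an open subset. An \emph{embedding} $\phi:(S,L)\to(S',L')$ is a holomorphic open embedding $S\to S'$ together with an isomorphism $L\cong\phi^*L'$. It need not extend to the ambient surfaces. A \emph{family of embeddings} over an open subset $B$ of an affine space is a holomorphic open embedding $\Phi:B\times S\to B\times S'$ over $B$, together with an isomorphism between the pullbacks of $L$ and $L'$ to $B\times S$. We write $\phi^l:S^l\to S'^{\,l}$ and $\Phi^l:B\times S^l\to B\times S'^{\,l}$ for the induced open embeddings. A superscript $B$ denotes the pullback of a sheaf from $S^l$ to $B\times S^l$, which is an exact operation.

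\begin{defn}
A \emph{natural sheaf $\cF$ in $l$ variables} consists of a coherent sheaf $\cF_S$ on $S^l$ for each open pair $(S,L)$, and an isomorphism $\cF_S\to(\phi^l)^*\cF_{S'}$ for each embedding $\phi$, such that:
\begin{enumerate}
\item[(a)] these isomorphisms respect identities and composition;
\item[(b)] for a family $\Phi$, the isomorphisms attached to its members are the restrictions of one isomorphism $\cF_S^B\to(\Phi^l)^*\cF_{S'}^B$.
\end{enumerate}
\end{defn}

\begin{eg}
A \emph{tensor bundle} is a bundle $\Sym^a(T_S)\otimes K^b\otimes L^d$ with fixed $a\geq0$ and $b,d\in\ZZ$. An external product $\cT=\cT_1\boxtimes\cdots\boxtimes\cT_l$ of tensor bundles is a natural sheaf. So is the ideal $\cI_{ij}$ of the diagonal $\Delta_{ij}=\{x_i=x_j\}$. We write $\Delta=\bigcup_{i<j}\Delta_{ij}$.
\end{eg}

\begin{lemm}\label{lem:quotient}
Let $\cF$ be a natural sheaf in $l$ variables. On $S^l\setminus\Delta$ the sheaf $\cF_S$ is locally free, of a rank independent of $(S,L)$. If this rank is positive, there are an external product $\cT$ of tensor bundles and homomorphisms $\theta:\cF_S\to\cT_S$ which are surjective off $\Delta$ and commute with embeddings and families of embeddings.
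\end{lemm}
\begin{proof}
Let $A$ be the disjoint union of $l$ copies of $\CC^2$, with the trivial line bundle. Let $o\in A^l$ be the point whose $i$-th entry is the origin of the $i$-th copy, and let $M$ be the fiber of $\cF_A$ at $o$, a finite-dimensional vector space. Apply (b) to the family of translations of the $l$ copies, with $B=(\CC^2)^l$, and restrict to $B\times\{o\}$. This gives a trivialization $\cF_A\cong\cO\otimes M$ near $o$.

A \emph{frame} at $x\in S^l\setminus\Delta$ is a germ of an embedding, from a neighborhood of the $l$ origins in $A$ to $(S,L)$, which takes $o$ to $x$. Frames exist at every such $x$, and the first assertion follows. Two frames at $x$ differ by an element of the group $G$ of frames at $o$. An element $g\in G$ is a tuple $(g_i(z),u_i(z))_{i\leq l}$ of coordinate changes of $(\CC^2,0)$ and units. Its \emph{linear part} $\bar g=(dg_i(0),u_i(0))_i$ lies in the subgroup $H=(GL_2(\CC)\times\CC^*)^l$. By (a) we have a representation $\rho$ of $G$ on $M$, and by (b) it is holomorphic along families.

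Suppose $M\neq0$. Let $\delta_t\in H$ be the dilation $(tz,1)_i$, and write $M=\bigoplus_a M_a$, where $\delta_t$ acts on $M_a$ by $t^a$. For $g\in G$, the family
$$\delta_t^{-1}g\,\delta_t=\bigl(g_i(tz)/t,\ u_i(tz)\bigr)_i$$
extends holomorphically to $t=0$, with value $\bar g$. Let $\rho(g)_{ba}:M_a\to M_b$ be the blocks of $\rho(g)$. Then
$$\lim_{t\to0}\ t^{a-b}\rho(g)_{ba}=\rho(\bar g)_{ba}.$$
Hence $\rho(g)_{ba}=0$ for $b>a$, and $\rho(g)_{aa}=\rho(\bar g)_{aa}$. So if $w$ is the largest weight, $M/\bigoplus_{a<w}M_a$ is a nonzero representation on which $G$ acts through $H$. Choose an irreducible quotient $Q$ of it. The irreducible holomorphic representations of $H$ are exactly the fibers at $o$ of the external products of tensor bundles. Let $\cT$ be the one with fiber $Q$.

A frame at $x\in S^l\setminus\Delta$ turns $M\to Q$ into a surjection from the fiber of $\cF_S$ at $x$ to that of $\cT_S$. By $G$-equivariance it does not depend on the frame. These maps commute with embeddings. They are holomorphic in $x$, since near $o$ they are constant in the trivializations given by translation. This defines $\theta$ off $\Delta$.

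Since $\cT_S$ is locally free and $\Delta$ has codimension two, Hartogs' theorem extends the image of each local section of $\cF_S$ uniquely over $\Delta$. This defines $\theta$ on $S^l$. It commutes with embeddings and families, because two homomorphisms into a locally free sheaf on a manifold are equal if they agree on the fibers over a dense open set.
\end{proof}

\begin{theo}\label{thm:chi}
For each natural sheaf $\cF$ in $l\geq1$ variables there is a polynomial $P_\cF$ with rational coefficients and degree at most $l$ such that
$$\chi(S^l,\cF_S)=P_\cF(\fourtop)$$
for every projective surface $S$ and every line bundle $L$ on $S$.
\end{theo}
\begin{proof}
We use induction on $l$ and, for fixed $l$, on the rank of $\cF$ off $\Delta$.

Suppose the rank is positive, and take $\theta:\cF\to\cT$ from Lemma \ref{lem:quotient}. Its kernel and cokernel are natural sheaves of smaller rank, and the K\"unneth formula gives
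$$\chi(S^l,\cF_S)=\prod_{i=1}^l\chi(S,\cT_i)+\chi(S^l,\ker\theta)-\chi(S^l,\coker\theta).$$
By Hirzebruch--Riemann--Roch, each $\chi(S,\cT_i)$ is a fixed rational linear combination of the four Chern numbers. The other two terms are covered by induction.

Suppose the rank is zero, so that $\cF_S$ is supported on $\Delta$. If $l=1$ then $\cF=0$. Otherwise put $\cI=\prod_{i<j}\cI_{ij}$. By the analytic Nullstellensatz, some power $\cI^m$ annihilates $\cF_{\CC^2}$ on $D^l$, where $D$ is a small ball about the origin and the line bundle is trivial. In any open pair, a finite set of points has a neighborhood which embeds in $(D,\cO_D)$, namely a disjoint union of small coordinate balls. Hence the same power $\cI^m$ annihilates every $\cF_S$.

Write $\cI^m=\cI_1\cI_2\cdots\cI_n$, where each factor is one of the $\cI_{ij}$, and consider the filtration
$$\cF\supset\cI_1\cF\supset\cI_1\cI_2\cF\supset\cdots\supset\cI_1\cdots\cI_n\cF=0.$$
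Embeddings and families of embeddings preserve the diagonals, and hence the filtration. Each successive quotient is annihilated by some $\cI_{ij}$, so it is a coherent sheaf on $\Delta_{ij}\cong S^{l-1}$. It is thus a natural sheaf in $l-1$ variables, and we conclude by induction and additivity of $\chi$.
\end{proof}

\begin{eg}
For $\cF=\cI_{12}^2\otimes(L\boxtimes L)$, the map $\theta$ is the inclusion into $L\boxtimes L$, and the proof gives $\chi(\cF)=\chi(L)^2-\chi(L^{\otimes2})-\chi(T_S^\vee\otimes L^{\otimes2})$.
\end{eg}

It remains to check that the construction of Section \ref{sec:2} is local.

\begin{lemm}\label{lem:natural}
For all $p,q,j$, the sheaves $\cF_S=R^q\pi_*(\Lambda^jE^\vee)$, where $\pi:Y_p\to S^l$, form a natural sheaf in $l$ variables.
\end{lemm}
\begin{proof}
For an open pair $(S,L)$, define $Y^0_p(S)$, $Y_p(S)$, $E$ and $\cF_S$ by restricting the objects of the ambient projective surface over $S^l$. Then $\cF_S$ is coherent. Since $\xi$ is always supported in $\{x_1,\ldots,x_l\}$, the space $Y_p(S)$ lies in $S^l\times S^{[N]}$, where $S^{[N]}$ is the open set of subschemes contained in $S$. The Zariski and classical closures of a constructible set agree, so $Y_p(S)$ is the classical closure of $Y^0_p(S)$ there.

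The Hilbert scheme also represents flat analytic families of finite subschemes; in other words, it is the Douady space \cite{Do}. A family of embeddings $\Phi$ therefore induces an open embedding
$$B\times S^l\times S^{[N]}\longrightarrow B\times S'^{\,l}\times S'^{[N]}$$
and an identification of the tautological bundles. Membership in $Y^0_p$ is unaffected by holomorphic changes of coordinates. Taking closures, we obtain an isomorphism of reduced spaces from $B\times Y_p(S)$ onto the part of $B\times Y_p(S')$ over $\Phi^l(B\times S^l)$, and it respects $E$.

Now apply $R^q(\mathrm{id}_B\times\pi)_*$ to the pullback of $\Lambda^jE^\vee$. By flat base change the result is $\cF_S^B$, so we obtain $\cF_S^B\cong(\Phi^l)^*\cF_{S'}^B$. When $B$ is a point, this defines the isomorphism attached to an embedding. Properties (a) and (b) follow from the functoriality of direct images and of base change maps.
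\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The Leray spectral sequence gives
$$\chi(Y_p,\Lambda^jE^\vee)=\sum_{q=0}^N(-1)^q\,\chi\bigl(S^l,R^q\pi_*(\Lambda^jE^\vee)\bigr).$$
By \eqref{eq:e}, Lemma \ref{lem:natural} and Theorem \ref{thm:chi}, there is a polynomial $T_{\ua}$ of degree at most $l$ with $e_{\ua}(S,L)=T_{\ua}(\fourtop)$ for all projective $S$ and all $L$. By Proposition \ref{prop:count}, it counts the curves of type $\ua$ when $L$ is $(N(\ua)+2)$-very ample.

To find the degree, fix one such pair, with vector of Chern numbers $v$. The disjoint union of $r$ copies is again $(N(\ua)+2)$-very ample and has Chern numbers $rv$. Proposition \ref{prop:count} gives $T_{\ua}(rv)\geq r^l/l!$ for all $r\geq1$, so the degree is exactly $l$.
\end{proof}

\section{Multiplicativity of the generating series}\label{sec:4}

We finish with the product formula of \cite{LT} and \cite{Re}. It follows from Theorem \ref{thm:main} by \Gott's argument with disjoint unions \cite[Proposition 2.3]{Gott}. Fix a set of pairwise disjoint types, for instance all analytic types or all topological types. Take a variable $x_\alpha$ for each of them, and put $x_{\ua}=\prod_i x_{\alpha_i}$ and $T_\emptyset=1$.

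\begin{coro}
There are $A_1,A_2,A_3,A_4\in\QQ[[x_\alpha]]$, independent of $(S,L)$, with
$$\sum_{\ua}T_{\ua}(\fourtop)\,x_{\ua}=A_1^{L^2}A_2^{LK}A_3^{c_1(S)^2}A_4^{c_2(S)},$$
where $\ua$ runs over the unordered collections of these types.
\end{coro}
\begin{proof}
Since the types are disjoint, $Y_p$ is empty unless $p$ is the order of the group $\Aut(\ua)$ of permutations preserving the list $\ua$. Write $Y$ for this $Y_p$. For $(N+2)$-very ample $L$, the proof of Proposition \ref{prop:count} shows that
$$\#\Aut(\ua)\cdot e_{\ua}(S,L)=\int_{Y\times\PP^c}c_N(E\boxtimes\cO(1))=\int_Y c_{N-c}(E).$$
If $S=S_1\sqcup S_2$, then $Y$ is a disjoint union indexed by the ways of distributing $x_1,\ldots,x_l$ between $S_1$ and $S_2$. Each piece is the product of the corresponding varieties for $S_1$ and $S_2$, and $E$ is the direct sum of their tautological bundles. A given decomposition $\ua=\ua'\cup\ua''$ arises from $\#\Aut(\ua)/(\#\Aut(\ua')\,\#\Aut(\ua''))$ distributions. The Whitney formula now gives
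$$T_{\ua}(v+w)=\sum_{\ua=\ua'\cup\ua''}T_{\ua'}(v)\,T_{\ua''}(w)$$
whenever $v$ and $w$ are the Chern vectors of $(N+2)$-very ample pairs.

These vectors are closed under addition, and those coming from $\PP^2$ and $\PP^1\times\PP^1$ span $\QQ^4$. They are therefore Zariski dense, and the identity holds for all $v$ and $w$. Hence each coefficient of $\log\sum_{\ua}T_{\ua}(v)x_{\ua}$ is an additive polynomial in $v$, that is, a linear form. Exponentiating gives the formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BD} F. Bastianelli and T. Dedieu, \emph{The G\"ottsche conjecture and the G\"ottsche--Yau--Zaslow formula}, arXiv:2611.20847.

\bibitem{Do} A. Douady, \emph{Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e}, Ann. Inst. Fourier \textbf{16} (1966), 1--95.

\bibitem{EGL} G. Ellingsrud, L. G\"ottsche and M. Lehn, \emph{On the cobordism class of the Hilbert scheme of a surface}, J. Algebraic Geom. \textbf{10} (2001), 81--100.

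\bibitem{Gott} L. G\"ottsche, \emph{A conjectural generating function for numbers of curves on surfaces}, Comm. Math. Phys. \textbf{196} (1998), 523--533.

\bibitem{GLS} G.-M. Greuel, C. Lossen and E. Shustin, \emph{Introduction to singularities and deformations}, Springer, 2007.

\bibitem{HP} J. Harris and R. Pandharipande, \emph{Severi degrees in cogenus 3}, preprint, 1995.

\bibitem{Kaz} M. Kazarian, \emph{Multisingularities, cobordisms, and enumerative geometry}, Russian Math. Surveys \textbf{58} (2003), 665--724.

\bibitem{KMS} I. Kol\'a\v{r}, P. W. Michor and J. Slov\'ak, \emph{Natural operations in differential geometry}, Springer, 1993.

\bibitem{KST} M. Kool, V. Shende and R. P. Thomas, \emph{A short proof of the G\"ottsche conjecture}, Geom. Topol. \textbf{15} (2011), 397--406.

\bibitem{LR} L\^e D\~ung Tr\'ang and C. P. Ramanujam, \emph{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976), 67--78.

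\bibitem{Li} J. Li, \emph{Zero dimensional Donaldson--Thomas invariants of threefolds}, Geom. Topol. \textbf{10} (2006), 2117--2171.

\bibitem{LT} J. Li and Y.-J. Tzeng, \emph{Universal polynomials for singular curves on surfaces}, Compos. Math. \textbf{150} (2014), 1169--1182; arXiv:1203.3180.

\bibitem{Oh} T. Ohmoto, \emph{Universal polynomials for multi-singularity loci of maps}, arXiv:2406.12166.

\bibitem{Re} J. V. Rennemo, \emph{Universal polynomials for tautological integrals on Hilbert schemes}, Geom. Topol. \textbf{21} (2017), 253--314; arXiv:1205.1851.

\bibitem{Sc} L. Scala, \emph{Higher symmetric powers of tautological bundles on Hilbert schemes of points on a surface}, arXiv:1502.07595.

\bibitem{Te} C.-L. Terng, \emph{Natural vector bundles and natural differential operators}, Amer. J. Math. \textbf{100} (1978), 775--828.

\bibitem{Tz} Y.-J. Tzeng, \emph{A proof of the G\"ottsche--Yau--Zaslow formula}, J. Differential Geom. \textbf{90} (2012), 439--472.

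\bibitem{Wa} J. Wahl, \emph{Equisingular deformations of plane algebroid curves}, Trans. Amer. Math. Soc. \textbf{193} (1974), 143--170.

\end{thebibliography}

\end{document}
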